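# Summing multilinear coefficients by inclusion–exclusion over the repeated variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Chatterjee, Datta and Mukhopadhyay proved that, over any field, the coefficients of the degree-$k$ multilinear monomials of a polynomial-size $n$-variate arithmetic circuit can be summed in deterministic time $O^*(n^{k/2+c\log k})$. We give a three-paragraph proof from first principles, based on the fact that a monomial of degree $k$ has at most $k/2$ repeated variables. The proof removes the term $c\log k$ and works over every commutative ring. We also give a short proof of their detection theorem, improving its running time from $O^*(4.32^k)$ to $O^*(4^k)$.

## 1. Introduction

Let $f=\sum_a c_ax^a$ be a polynomial in $x_1,\dots,x_n$. It is given by a circuit with $s$ gates, each of which is a variable, a constant, or the sum or product of two earlier gates. The circuit may have cancellations and arbitrary degree.

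Let $1\le k\le n$ and $h=\lfloor k/2\rfloor$. Write $|a|=a_1+\dots+a_n$ and $\binom n{\le h}=\sum_{j\le h}\binom nj$. The counting problem $(k,n)$-MLC of Koutis and Williams [KW] asks for
$$
M=\sum_{a\in\{0,1\}^n,\ |a|=k}c_a .
$$
The detection problem $k$-MMD asks whether any coefficient in this sum is nonzero.

We count arithmetic operations and stored elements of the coefficient ring. Bookkeeping adds only a polynomial factor, and $O^*$ hides factors polynomial in $n$ and $s$.

The main theorem of Arvind, Chatterjee, Datta and Mukhopadhyay answered a question of [KW].

> **Theorem** [ACDM]. Over any field with efficient arithmetic, $(k,n)$-MLC for circuits of size $\mathrm{poly}(n)$ can be solved in deterministic time $O^*(n^{k/2+c\log k})$, where $c$ is a constant.

### Previous proofs

The proof in [ACDM] has three stages.

1. Depth reduction [VSBR] converts the circuit into a branching program of size $n^{O(\log k)}$.
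2. Symmetrization and a noncommutative Hadamard product [AS] turn the problem into a rectangular permanent with matrix entries.
3. The algorithm of [BHKK10] evaluates that permanent.

The simplest earlier argument that I know is due to Pratt [P]. It uses Lee's power-sum decomposition of the elementary symmetric polynomials [L]. For odd $k$ and $f$ homogeneous of degree $k$, it gives
$$
2^{k-1}M=\sum_{S\subseteq[n],\,|S|\le h}(-1)^{|S|}\binom{n-h-|S|-1}{h-|S|}\,f(\delta_S),
$$
where $\delta_S$ is $-1$ on $S$ and $1$ elsewhere. A similar formula covers even $k$. The algorithm takes time $O^*\big(\binom n{\le h}\big)$ and polynomial space. The work lies in Lee's identity, which Pratt cites. Because of the factor $2^{k-1}$, the argument does not apply as it stands in characteristic 2.

### What is new

**Theorem 1.** *Over any commutative ring, $M$ can be computed deterministically with*
$$
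2^{O(k)}\binom n{\le h}\,s\;=\;O\big(s\,n^{\lfloor k/2\rfloor}\big)
$$
*additions, subtractions and multiplications. The implied constants are absolute. The same bound can be achieved in polynomial space.*

This contains the theorem of [ACDM], with $c=0$. Our main contribution is the proof of the time bound in Section 2. It uses no depth reduction, noncommutative algebra, permanents or power-sum decomposition. It has no case distinction on the characteristic or on the parity of $k$. Polynomial space, which the theorem of [ACDM] does not claim, is added in Section 3.

Inclusion–exclusion over sets of size at most $k/2$ was used in [BHKK09] and [FLRRS] to count paths, packings and subgraphs. There an object is cut into two repetition-free halves, and the sieve makes the halves disjoint. A general circuit need not split into equal halves. We apply the sieve directly to the repeated variables of a whole monomial, so no splitting is needed.

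The second headline result of [ACDM] solves $k$-MMD over any field in randomized time $O^*(4.32^k)$ and polynomial space. Section 4, which is independent of Section 2, proves a stronger statement.

**Theorem 2.** *Over any field, $k$-MMD can be solved in randomized time $O^*(4^k)$ and polynomial space, with one-sided error.*

The base 4.32 was first obtained, with exponential space, in [BDH]. Pratt [P] obtained 4.075 in characteristic 0. These proofs and that of [ACDM] use random colourings with a numerically tuned number of colours, following [HWZ]. Ours replaces the colourings by one interpolation formula. Smaller bases are known in special cases, such as 2 in characteristic 2 (see [EKW]) and 2.62 for skew circuits with exponential space [BP]. To my knowledge, base 4 is new for general circuits over arbitrary fields.

The bound $O^*\big(\binom n{\le h}\big)$, known in characteristic 0 [P] and for branching programs [ACDM], is smaller than that of Theorem 1 by a factor $2^{O(k)}$. We do not reprove that refinement, or the results of [ACDM] on depth-three circuits and on hardness.

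## 2. Proof of the main theorem

**The identity.** For $S\subseteq[n]$, let $N(S)$ be the sum of the coefficients of the degree-$k$ monomials of $f$ that are divisible by $\prod_{i\in S}x_i^2$. Then
$$
\boxed{\,M=\sum_{S\subseteq[n],\ |S|\le h}(-1)^{|S|}\,N(S).\,}\tag{1}
$$
Indeed, take a monomial $x^a$ of degree $k$ and let $R=\{i:a_i\ge2\}$. Since $2|R|\le k$, every subset of $R$ occurs in (1). So $c_a$ is counted with weight $\sum_{S\subseteq R}(-1)^{|S|}$. This weight is 1 if $R$ is empty, that is, if $x^a$ is multilinear, and is 0 otherwise.

**Computing one term.** Fix $S$ with $|S|\le h$. Replace all variables $x_i$ with $i\notin S$ by a single new variable $z$. Every monomial keeps its total degree and its exponents on $S$, so $N(S)$ is unchanged. At most $h+1\le k$ variables remain, and they have at most $\binom{2k}{k}\le4^k$ monomials of degree at most $k$. Expand the circuit gate by gate, discarding all terms of degree greater than $k$, and read off $N(S)$ at the output. With schoolbook multiplication this takes $O(16^k s)$ operations.

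**The total cost.** Evaluating (1) therefore takes $O\big(16^k\binom n{\le h}s\big)$ operations. For $k=1$ this is $O(s)$. For $k\ge2$ we have $k\le3h$, so
$$
16^k\binom n{\le h}\le16^{3h}\Big(\frac{en}{h}\Big)^h=\Big(\frac{16^3e}{h}\Big)^h n^h=O(n^h),
$$
because the factor in front of $n^h$ tends to 0 as $h\to\infty$. ∎

This completes the proof of the theorem of [ACDM].

## 3. Polynomial space

Let $f_k$ be the homogeneous part of $f$ of degree $k$. For any point $v$, the value $f_k(v)$ is the coefficient of $z^k$ in $f(zv)$. We can therefore evaluate $f_k$ by running the circuit modulo $z^{k+1}$.

Let $t$ be an indeterminate. For every integer $d\ge0$, with the convention $0^0=1$,
$$
t\cdot1^d-t^d+(1-t)\cdot0^d=
\begin{cases}0,&d\le1,\\ t-t^d,&d\ge2.\end{cases}\tag{2}
$$
Give the three points $1,t,0$ the weights $\omega(1)=t$, $\omega(t)=-1$ and $\omega(0)=1-t$. Let $v$ range over the $3^{|S|}$ vectors with $v_i\in\{1,t,0\}$ for $i\in S$ and $v_i=1$ for $i\notin S$. Applying (2) in each coordinate of $S$ gives
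$$
\sum_v\Big(\prod_{i\in S}\omega(v_i)\Big)f_k(v)
=\sum_{\substack{|a|=k\\ a_i\ge2\ \text{for all } i\in S}}c_a\prod_{i\in S}(t-t^{a_i}).
$$
The coefficient of $t^{|S|}$ on the right is $N(S)$.

When we compute $f(zv)$ modulo $z^{k+1}$, every gate holds a polynomial of degree at most $k$ in each of $z$ and $t$. One evaluation thus takes $O(k^4s)$ operations and stores $O(k^2s)$ ring elements. We enumerate the pairs $(S,v)$ one at a time and keep a running sum. Each $N(S)$ costs $O(3^hk^4s)=O(16^ks)$ operations, so the time bound of Section 2 still holds. This proves the last assertion of Theorem 1. ∎

## 4. Proof of the detection theorem

We multiply each monomial by a squared Vandermonde determinant, which vanishes exactly when a variable is repeated. This weighting comes from [BDH] and was developed in [P] and [BP]. Pratt [P] realizes it with $6.75^k$ evaluations of $f_k$. The new step is identity (3), which needs only $2^{2k-1}$.

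**Notation.** Fix distinct field elements $b_1,\dots,b_{2n}$. If the field is too small, first pass to an extension of size between $2n$ and $4n^2$, which exhaustive search finds in polynomial time. Put
$$
D(z_1,\dots,z_k)=\prod_{i<j}(z_i-z_j)^2 .
$$
This polynomial is symmetric. For a $k$-element set $J$, let $D_J$ be its value at $(b_j)_{j\in J}$.

Let $m=2k-1$, and let $L_1,\dots,L_m$ be the Lagrange basis polynomials for the nodes $b_1,\dots,b_m$. For $y=(y_1,\dots,y_m)$ define
$$
p_y(z)=\sum_{j=1}^m y_jL_j(z),
\qquad
w(y)=\sum_{J\subseteq[m],\,|J|=k}D_J\prod_{j\in[m]\setminus J}y_j .
$$

**The identity.** We claim that
$$
\sum_{y\in\{0,1\}^m}(-1)^{m-|y|}\,w(y)\,p_y(z_1)\cdots p_y(z_k)=D(z_1,\dots,z_k).\tag{3}
$$
The product $w(y)p_y(z_1)\cdots p_y(z_k)$ is homogeneous of degree $m$ in $y$. The alternating sum cancels every monomial that omits some $y_j$, so it extracts the coefficient of $y_1\cdots y_m$. That coefficient is
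$$
\sum_{\substack{j_1,\dots,j_k\in[m]\\ \text{distinct}}}D(b_{j_1},\dots,b_{j_k})\,L_{j_1}(z_1)\cdots L_{j_k}(z_k).
$$
We may drop the condition "distinct", because $D$ vanishes when two arguments agree. The sum is then the Lagrange interpolant of $D$ on the grid $\{b_1,\dots,b_m\}^k$. Since $D$ has degree $2k-2<m$ in each variable, it equals its interpolant. This proves (3).

**The test.** Define
$$
g(x)=\sum_{y\in\{0,1\}^m}(-1)^{m-|y|}\,w(y)\,f_k\big(p_y(b_1)x_1,\dots,p_y(b_n)x_n\big).\tag{4}
$$
By (3), $g$ is obtained from $f_k$ by multiplying each monomial $x_{i_1}\cdots x_{i_k}$ by $D(b_{i_1},\dots,b_{i_k})$. This factor is nonzero exactly when the monomial is multilinear. Hence $g\ne0$ if and only if $f$ has a multilinear monomial of degree $k$.

Evaluate $g$ at a uniformly random point of $\{b_1,\dots,b_{2n}\}^n$, and accept if the value is nonzero. If $g=0$, the test never accepts. The DeMillo–Lipton–Schwartz–Zippel lemma [S] states that a nonzero polynomial of degree $k$ vanishes at a uniformly random point of $B^n$ with probability at most $k/|B|$. So if $g\ne0$, the test fails with probability at most $k/(2n)\le1/2$.

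**The cost.** The sum (4) has $2^{2k-1}$ terms, which we add one at a time. We can evaluate $p_y$ and $f_k$ in polynomial time, the latter as at the start of Section 3. It remains to compute $w(y)$ for $y\in\{0,1\}^m$.

Let $Z=\{j:y_j=0\}$, so that $w(y)=\sum_{J\supseteq Z}D_J$. Let $V$ be the $k\times m$ Vandermonde matrix with entries $V_{ij}=b_j^{\,i-1}$. Let $T$ be the $m\times m$ diagonal matrix with entry $t$ at the positions in $Z$ and 1 elsewhere. The Cauchy–Binet formula gives
$$
\det(VTV^{\mathsf T})=\sum_{J\subseteq[m],\,|J|=k}D_J\,t^{|J\cap Z|}.
$$
Thus $w(y)$ is the coefficient of $t^{|Z|}$ in this polynomial of degree at most $k$. We find it by Gaussian elimination at $k+1$ values of $t$, followed by interpolation. The whole test takes $O^*(4^k)$ time and polynomial space. ∎

**Bit complexity.** Over finite fields, both theorems give the same bounds in bit operations, up to polynomial factors. Over $\mathbb Z$, repeated squaring can make $M$ exponentially long. If a bound $|M|\le2^B$ is known, Theorem 1 over the ring $\mathbb Z/2^{B+2}\mathbb Z$ recovers $M$ using $O(B)$-bit numbers. For detection over $\mathbb Z$, one first reduces the circuit modulo a random prime of polynomial length, as in [ACDM].
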